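\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
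\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ht}{\widetilde{H}}

\begin{document}

\title{A Sharp Jordan Theorem for Homogeneous Spaces of Given Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The \emph{complexity} $c$ of a homogeneous space $G/H$ is the smallest codimension of an orbit of a Borel subgroup. We show that the component group of $H$, and even the fundamental group of $G/H$, has an abelian subgroup of index at most $12^c$ and a normal abelian subgroup of index at most $60^c$, whatever the dimension of $G$. Both bounds are optimal for every $c$, and we determine the groups which attain them. For $c=0$ this is the commutativity of the component group of a spherical subgroup.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

All varieties and algebraic groups are defined over $\C$, and all algebraic groups are linear.

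Let $G$ be a connected algebraic group, $B \subseteq G$ a Borel subgroup and $H \subseteq G$ a closed subgroup. The \emph{complexity} of $G/H$ is the minimal codimension $c$ of a $B$-orbit in $G/H$ (see \cite{LV,Vinberg}). If $G$ is reductive and $c=0$, i.e., if $H$ is \emph{spherical}, then the component group $\pi_0(H) = H/H^\circ$ is abelian by a theorem of Brion and Pauer \cite{BP}. At the other extreme, a finite subgroup of $\GL_n$ has complexity $\binom{n}{2}$, and Jordan's theorem provides a normal abelian subgroup whose index is bounded in terms of $n$. The optimal bound in terms of $n$ is due to Collins \cite{Collins:Jordan}.

This leads to the problem of determining how far from abelian $\pi_0(H)$ can be for a given value of $c$, with no restriction on $G$. In this paper, we solve this problem for every $c$.

\subsection{Background}
\label{sec:background}

Let $G$ be reductive. The group $\pi_0(H)$ acts on the field of $B$-invariant rational functions on $G/H^\circ$, which is unirational of transcendence degree $c$. By Knop's theory of central automorphisms \cite[Section 5]{Knop:Auto}, the kernel of this action is central. For $c=1$, it follows that $\pi_0(H)$ is a central extension of a finite subgroup of $\PGL_2$. For arbitrary $c$, qualitative bounds can be extracted from the Jordan property of birational automorphism groups of rationally connected varieties, due to Prokhorov and Shramov \cite{PS} together with Birkar \cite{Birkar}. Related results on fundamental groups of klt singularities, including those with a torus action, are proved in \cite{BFMS,BM}.

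However, the Jordan constant of the Cremona group of rank $c$ is unknown in general. It equals $7200$ for $c=2$ (see \cite{Yasinsky}), and it is always at least $60^c\, c!$, as the wreath product $\Alt_5 \wr \Sym_c$ acts on $(\Pd^1)^c$. Here $\Alt_n$ and $\Sym_n$ denote the alternating and the symmetric group. We will see that the constants for homogeneous spaces are smaller, and purely exponential. As far as we know, they had not been determined for any $c \ge 2$.

\subsection{Main Results}
\label{sec:main}

Let $G/H$ be a homogeneous space of complexity $c$, where $G$ is any connected algebraic group. Let $\Gamma$ be a quotient of the fundamental group $\pi_1(G/H)$, for instance $\Gamma = \pi_0(H)$. We write $Z(\cdot)$ for the center of a group.

\begin{thm}
  \label{thm:structure}
  There are an integer $0 \le k \le c$ and a subgroup $\Gamma_1 \subseteq \Gamma$ such that
  \[
    [\Gamma : \Gamma_1] \le 6^{c-k} \quad \text{and} \quad \Gamma_1 / Z(\Gamma_1) \cong \Alt_5^{\,k} \text{.}
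  \]
\end{thm}

\begin{thm}
  \label{thm:jordan}
  The group $\Gamma$ has
  \begin{enumerate}
  \item an abelian subgroup of index at most $12^c$,
  \item a characteristic abelian subgroup of index at most $60^c$, and
  \item an abelian subgroup of index at most $6^c$ if $\Gamma$ is solvable.
  \end{enumerate}
  The least index of an abelian subgroup (resp.~of a normal abelian subgroup) equals $12^c$ (resp.~$60^c$) if and only if $\Gamma/Z(\Gamma) \cong \Alt_5^{\,c}$.
\end{thm}

All three bounds are attained by component groups, for every $c$ (see Example \ref{ex:sharp}). The first bound has a geometric counterpart.

\begin{thm}
  \label{thm:orbit}
  The group $H$ has an orbit in $G/B$ with at most $12^c$ connected components.
\end{thm}

\begin{cor}
  \label{cor:varieties}
  Let $G$ be connected reductive, and let $X$ be an irreducible normal $G$-variety in which the minimal codimension of a $B$-orbit is $c$. The bounds of Theorem \ref{thm:jordan} hold for $\pi_0(G_x)$ for every $x \in X$. If $G$ has a dense orbit, they also hold for the fundamental group of the smooth locus of $X$.
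\end{cor}

The proofs do not use birational geometry. They depend on the classification of finite simple groups through the published results quoted in Section \ref{sec:overgroups}.

\subsection{Organization of the Paper}

Section \ref{sec:gen} collects inequalities for the complexity and a group-theoretic lemma. In Section \ref{sec:overview}, we deduce our results from a statement about the action of $H$ on the flag variety, namely Theorem \ref{thm:pairs}. Its proof is an induction which replaces $G$ by the identity component of an overgroup $M$ of $H$. This costs a factor $|\pi_0(M)|$, which has to be compensated by a drop in complexity. In Section \ref{sec:spherical}, we obtain such a drop for spherical overgroups, and in Section \ref{sec:overgroups}, we find overgroups with few components. The induction is carried out in Section \ref{sec:induction}, which ends with examples.

\section{Generalities}
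\label{sec:gen}

\subsection{Actions on the Flag Variety}

Let $\Bm_G = G/B$ be the flag variety of a connected group $G$. If an algebraic group $H$ acts on $\Bm_G$ through a homomorphism $H \to G$, we write $c_G(H)$ for the minimal codimension of an $H$-orbit. For a closed subgroup, this is the minimal codimension of a double coset $HgB$, hence the complexity of $G/H$. It depends only on $H^\circ$, it does not increase when $H$ is enlarged, and by Rosenlicht's theorem it is the transcendence degree of $\C(\Bm_G)^{H^\circ}$. Moreover,
\begin{equation}
  \label{eq:dim}
  c_G(H) \ge \dim \Bm_G - \dim H \text{.}
\end{equation}
We write $H_x^\circ$ for the identity component of the stabilizer $H_x$.

Let $K \subseteq G$ be a closed connected subgroup. A Borel subgroup of $K$ is the intersection of $K$ with a Borel subgroup of $G$. We may therefore identify $\Bm_K$ with a closed $K$-orbit in $\Bm_G$.

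\begin{lemma}
  \label{lem:overgroup}
  Let $H, K \subseteq G$ be closed subgroups such that $K$ is connected and contains $H^\circ$. Then $c_G(H) \ge c_G(K) + c_K(H^\circ)$.
\end{lemma}
\begin{proof}
  Choose $y \in \Bm_G$ such that $H^\circ y$ has codimension $c_G(H)$. The orbit $Ky$ has codimension at least $c_G(K)$. The codimension of $H^\circ y$ in $Ky$ is that of $H^\circ K_y^\circ$ in $K$. As $K_y^\circ$ is connected and solvable, it lies in a Borel subgroup of $K$. So this codimension is at least $c_K(H^\circ)$.
\end{proof}

The next proof uses the familiar technique of moving along the fibers given by minimal parabolic subgroups (cf.~\cite{Knop:Orbits}).

\begin{lemma}
  \label{lem:stabilizers}
  Let $H$ act on $\Bm_G$ through a homomorphism to $G$, and let $x \in \Bm_G$. The set $\Omega$ of all $y \in \Bm_G$ such that $H_y^\circ$ is $H$-conjugate to a subgroup of $H_x^\circ$ is dense in $\Bm_G$.
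\end{lemma}
\begin{proof}
  Let $P \supsetneq B$ be a minimal parabolic subgroup and $\pi \colon \Bm_G \to G/P$ the projection. Let $y \in \Omega$, let $\ell \cong \Pd^1$ be the fiber through $y$, and let $D$ be the identity component of the stabilizer of $\ell$ in $H$. Then $H_{y'}^\circ \subseteq D$ for all $y' \in \ell$. If $D$ fixes $y$, then $D = H_y^\circ$, and thus $\ell \subseteq \Omega$. Otherwise $Dy \subseteq \Omega$ is dense in $\ell$. In both cases $\ell \subseteq \overline{\Omega}$.

  As $\pi$ is open, $\overline{\Omega}$ is a union of fibers of $\pi$. This holds for every $P$, and these subgroups generate $G$ (unless $\Bm_G$ is a point). Since $x \in \Omega$, we obtain $\overline{\Omega} = \Bm_G$.
\end{proof}

\begin{cor}
  \label{cor:product}
  Let $H \subseteq G = G_1 \times G_2$ be a closed subgroup, and let $S \subseteq H$ be a closed subgroup containing $H_x^\circ$ for some $x \in \Bm_{G_1}$. Then $c_G(H) \ge c_{G_1}(H) + c_{G_2}(S)$.
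\end{cor}
\begin{proof}
  The points of $\Bm_{G_1} \times \Bm_{G_2}$ whose orbit has codimension $c_G(H)$ form a dense open set. By Lemma \ref{lem:stabilizers}, it contains a point $(y_1,y_2)$ such that $H_{y_1}^\circ$ is conjugate to a subgroup of $S$. Then
  \[
    c_G(H) = \codim_{\Bm_{G_1}} Hy_1 + \codim_{\Bm_{G_2}} H_{y_1}^\circ y_2 \ge c_{G_1}(H) + c_{G_2}(S) \text{.} \qedhere
  \]
\end{proof}

\subsection{Indices}

For a closed subgroup $S \subseteq H$, we set $i(H,S) \coloneqq [H : H^\circ S]$, the number of connected components of $H/S$. For closed subgroups $S \subseteq H' \subseteq H$, we have
\begin{equation}
  \label{eq:index}
  i(H,S) \le i(H,H') \, i(H',S) \text{.}
\end{equation}

We will also need the measuring argument of Chermak and Delgado \cite{CD}. We include the proof because our groups may be infinite.

\begin{lemma}
  \label{lem:cd}
  Let $A$ be a subgroup of a group $\Gamma$, with centralizer $C(A)$. If $\mu(A) \coloneqq [\Gamma:A]\,[\Gamma:C(A)]$ is finite, then $\Gamma$ has a characteristic abelian subgroup of index at most $\mu(A)$.
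\end{lemma}
\begin{proof}
  Subgroups $A_1, A_2$ of finite index satisfy $[\Gamma : A_1 \cap A_2]\,[\Gamma : \langle A_1,A_2 \rangle] \le [\Gamma:A_1]\,[\Gamma:A_2]$. Applying this also to their centralizers, we get
  \[
    \mu(A_1 \cap A_2)\, \mu(\langle A_1,A_2 \rangle) \le \mu(A_1)\,\mu(A_2) \text{.}
  \]
  Hence the subgroups which minimize $\mu$ are closed under intersection. As their indices are bounded by $\mu(A)$, there is a smallest one $A_0$, which is characteristic. Since $\mu(C(A_0)) \le \mu(A_0)$, we have $A_0 \subseteq C(A_0)$, i.e., $A_0$ is abelian.
\end{proof}

\section{Overview of the Proof}
\label{sec:overview}

Recall Klein's classification of the finite subgroups of $\PGL_2$. They are cyclic, dihedral, or isomorphic to $\Alt_4$, $\Sym_4$ or $\Alt_5$, and their smallest orbits in $\Pd^1$ have $1$, $2$, $4$, $6$ and $12$ points respectively. The subgroups isomorphic to $\Alt_5$ are conjugate, and we fix one of them.

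\begin{defn}
  \label{def:pair}
  Let $H$ act on $\Bm_G$ through a homomorphism to $G$. An \emph{icosahedral pair of size $k$} for $H$ consists of a closed subvariety $F \subseteq \Bm_G$, identified with $(\Pd^1)^k$, and a closed subgroup $S \subseteq H$ such that
  \begin{enumerate}
  \item every element of $\PGL_2^k$ is induced by an element of $G$ which stabilizes $F$,
  \item $S$ stabilizes $F$ and acts on it through a subgroup of $\Alt_5^{\,k}$, and
  \item $S$ contains $H_x^\circ$ for some $x \in \Bm_G$.
  \end{enumerate}
  The pair is called \emph{good} if $k \le c_G(H)$ and $i(H,S) \le 6^{c_G(H)-k}$.
\end{defn}

For instance, $(\{x\}, H_x)$ is an icosahedral pair of size $0$. The following statement will be proved in Section \ref{sec:induction}.

\begin{thm}
  \label{thm:pairs}
  For every homomorphism $H \to G$ to a connected group, there is a good icosahedral pair.
\end{thm}

To deduce our main results, we need two observations.

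\begin{lemma}
  \label{lem:onto}
  If $(F,S)$ is a good icosahedral pair of minimal size $k$, then $S \to \Alt_5^{\,k}$ is surjective.
\end{lemma}
\begin{proof}
  Let $F' \subseteq F$ be obtained by fixing some of the coordinates, and let $S'$ be its stabilizer in $S$. As $S'$ has finite index in $S$, the pair $(F',S')$ is icosahedral, and $i(H,S') \le i(H,S)\,[S:S']$.

  If $S$ does not surject onto the $j$th factor $\Alt_5$, we can fix the $j$th coordinate such that $[S:S'] \le 4$. This gives a good pair of size $k-1$, a contradiction.

  So $S$ surjects onto each factor. Suppose that it does not surject onto the product. As $\Alt_5$ is nonabelian simple, two projections have the same kernel. Fix the first of these two coordinates at a point of the orbit of size $12$. Its stabilizer acts on the second coordinate through a cyclic group, and we fix that coordinate at a fixed point. Then $[S:S'] = 12 \le 6^2$, and we get a good pair of size $k-2$, again a contradiction.
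\end{proof}

\begin{lemma}
  \label{lem:central}
  Let $(F,S)$ be an icosahedral pair for a closed subgroup $H \subseteq G$, and let $S_0$ be the kernel of the action of $S$ on $F$. Then $[S,S_0]$ is contained in a closed connected unipotent subgroup of $H$.
\end{lemma}
\begin{proof}
  Let $R \subseteq G$ consist of the elements which stabilize $F$ and act on it through $\PGL_2^k$, and let $R_0$ be the kernel of $R \to \PGL_2^k$. This map is surjective, so $R = R^\circ R_0$. As $R_0$ fixes a point of $\Bm_G$, it lies in a Borel subgroup. Hence its unipotent elements form a closed subgroup $U_0$, which is normal in $R$, and $R_0/U_0$ is diagonalizable.

  By the rigidity of diagonalizable groups, $R^\circ$ acts trivially on $R_0/U_0$, and so does $R_0$. It follows that $[S,S_0] \subseteq H \cap U_0$. This group is unipotent, hence connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
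  Every quotient of $\Alt_5^{\,k}$ is isomorphic to $\Alt_5^{\,k'}$ for some $k' \le k$. Thus the assertion passes to quotients, and we may assume $\Gamma = \pi_1(G/H)$. Let $G_u$ be the unipotent radical of $G$. The fiber bundle $G/H \to G/G_uH$ has contractible fibers, and both spaces have the same complexity. So we may assume that $G$ is reductive. After passing to a finite cover, $G = G' \times C$ with $G'$ semisimple simply connected and $C$ a torus.

  Take a pair $(F,S)$ as in Lemma \ref{lem:onto}. Let $\widehat{H}$, $\widehat{S}$ and $\widehat{S}_0$ be the preimages of $H$, $S$ and $S_0$ in the universal cover $G' \times \operatorname{Lie} C$. Then $\Gamma \cong \widehat{H}/\widehat{H}^\circ$. Let $\Gamma_1$ and $\Gamma_0$ be the images of $\widehat{S}$ and $\widehat{S}_0$ in $\Gamma$. We have $[\Gamma:\Gamma_1] = i(H,S) \le 6^{c-k}$ and $\Gamma_1/\Gamma_0 \cong \Alt_5^{\,k'}$ for some $k' \le k$.

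  Commutators in the universal cover lie in $G'$ and can be computed in $G$. By Lemma \ref{lem:central}, we get $[\widehat{S},\widehat{S}_0] \subseteq \widehat{H}^\circ$, so $\Gamma_0$ is central in $\Gamma_1$. As $\Alt_5^{\,k'}$ has trivial center, $\Gamma_0 = Z(\Gamma_1)$. The theorem holds with $k'$ in place of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
  Take $k$ and $\Gamma_1$ from Theorem \ref{thm:structure}. The preimages in $\Gamma_1$ of two distinct factors $\Alt_5$ commute. Indeed, their commutators define a bimultiplicative map $\Alt_5 \times \Alt_5 \to Z(\Gamma_1)$, and $\Alt_5$ is perfect. The preimage of a cyclic subgroup is abelian. Hence the preimage of $(\Z/5\Z)^k \subseteq \Alt_5^{\,k}$ is abelian, of index at most $6^{c-k}12^k$ in $\Gamma$.

  Applied to $A = Z(\Gamma_1)$, Lemma \ref{lem:cd} yields a characteristic abelian subgroup of index at most $36^{c-k}60^k$. This proves (1) and (2). If $\Gamma$ is solvable, then $k=0$, which proves (3).

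  Equality in (1) or (2) forces $k=c$, and thus $\Gamma_1 = \Gamma$. Conversely, an abelian subgroup of $\Alt_5^{\,c}$ has order at most $5^c$, and a normal abelian subgroup is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
  Let $(F,S)$ be a good icosahedral pair of size $k$. Some $x \in F$ has an $S$-orbit with at most $12^k$ points. Then $i(H,H_x) \le i(H,S_x) \le 6^{c-k}12^k \le 12^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:varieties}]
  Every $G$-orbit in $X$ has complexity at most $c$ (see \cite{Vinberg}). The fundamental group of a dense orbit surjects onto that of the smooth locus.
\end{proof}

\section{Spherical Overgroups}
\label{sec:spherical}

For a spherical overgroup, Lemma \ref{lem:overgroup} does not guarantee a drop in complexity, and there need not be one (see Example \ref{ex:symplectic}). We show that there is one in the case which matters for the induction.

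\begin{prop}
  \label{prop:strict}
  Let $G$ be semisimple and let $H \subseteq M \subseteq G$ be closed subgroups, where $M$ is reductive and disconnected with $c_G(M)=0$. Assume that $H$ has no dense orbit in $G/P$ for any proper parabolic subgroup $P$. Then $c_G(H) > c_{M^\circ}(H^\circ)$.
\end{prop}
\begin{proof}
  Set $K \coloneqq M^\circ$. By Lemma \ref{lem:overgroup}, it suffices to derive a contradiction from $c_G(H) = c_K(H^\circ)$. Let $Ky \subseteq \Bm_G$ be the open orbit. It is $M$-stable, so $M = KM_y$. We identify $\C(\Bm_G)$ with the subfield of $\C(K)$ of functions which are right invariant under $K_y$.

  Let $E \subseteq \C(K)$ be the field of functions which are left invariant under $H^\circ$ and right invariant under $K_y^\circ$. Its transcendence degree is $c_G(H)$. Let $B'$ be a Borel subgroup of $K$ containing $K_y^\circ$. The subfield $\C(K)^{H^\circ \times B'} \subseteq E$ has transcendence degree $c_K(H^\circ)$. It is algebraically closed in $\C(K)$, as $H^\circ \times B'$ is connected. So it coincides with $E$. Hence all elements of $E$ are right invariant under the subgroup $Q \subseteq K$ generated by all such $B'$. This is a parabolic subgroup of $K$ which is normalized by $M_y$.

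  Let $r$ be the rank of $G$, and let $P_1, \ldots, P_r$ be the maximal parabolic subgroups containing the Borel subgroup $G_y$. The field $\C(G/P_i)$ is identified with $\C(K/K \cap P_i)$. By assumption, it contains a nonconstant $H^\circ$-invariant function. Therefore
  \[
    Q_i \coloneqq \langle Q, K \cap P_i \rangle
  \]
  is a proper parabolic subgroup of $K$. It is normalized by $M_y$. For $i \ne j$, the groups $P_i$ and $P_j$ generate $G$, so that
  \[
    \C(K/Q_i) \cap \C(K/Q_j) \subseteq \C(G/P_i) \cap \C(G/P_j) = \C \text{.}
  \]
  It follows that $Q_i$ and $Q_j$ generate $K$.

  Let $J_i$ be the set of nodes of the Dynkin diagram of $K$ which do not belong to the Levi subgroup of $Q_i$. As all $Q_i$ contain $Q$, we have shown that $J_1, \ldots, J_r$ are nonempty and pairwise disjoint. They are stable under $M = KM_y$. Since $K$ has rank at most $r$, it is semisimple of rank $r$, each $J_i$ is a single node, and $M$ acts trivially on the Dynkin diagram. Thus $M$ acts on $K$ by inner automorphisms, i.e., $M \subseteq K\,C_G(K)$. But $K$ contains a maximal torus of $G$, so $C_G(K) \subseteq K$. Hence $M$ is connected, a contradiction.
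\end{proof}

\section{Overgroups with Few Components}
\label{sec:overgroups}

In this section, $G$ is a simple adjoint group of rank at least $2$, and $N \coloneqq \dim \Bm_G$.

\begin{prop}
  \label{prop:few}
  Let $H \subsetneq G$ be a closed subgroup which lies in no proper parabolic subgroup. Then $H$ is contained in a closed reductive subgroup $M \subsetneq G$ such that
  \begin{enumerate}
  \item $|\pi_0(M)| \le 6^{\max\{1,\, c_G(M)\}}$, or
  \item $M$ is finite and $|M| \le 2 \cdot 6^N$.
  \end{enumerate}
\end{prop}

By the Borel--Tits theorem, $H$ and all its closed overgroups are reductive. We treat the exceptional and the classical groups separately.

\subsection{Exceptional Groups}

For $\mathsf{G}_2, \mathsf{F}_4, \mathsf{E}_6, \mathsf{E}_7, \mathsf{E}_8$, we have $N = 6, 24, 36, 63, 120$ respectively.

Suppose first that $H$ lies in a proper closed subgroup of positive dimension. Choose one of maximal dimension, and let $M$ be the normalizer of its identity component. Then $M$ is a maximal closed subgroup of $G$. These subgroups have been classified by Liebeck and Seitz \cite{LS:Exceptional}. According to their list, $|\pi_0(M)| \le 6$ except in the following cases:
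\begin{itemize}
\item $M$ is the normalizer of a maximal torus in $\mathsf{E}_6$, $\mathsf{E}_7$ or $\mathsf{E}_8$;
\item $M = \mathsf{A}_1^7.\GL_3(2)$ or $(2^2 \times \mathsf{D}_4).\Sym_3$ in $\mathsf{E}_7$;
\item $M = \mathsf{D}_4^2.(\Sym_3 \times 2)$, $\mathsf{A}_2^4.\GL_2(3)$, $\mathsf{A}_1^8.\mathrm{AGL}_3(2)$ or $\mathsf{A}_1 \times \Sym_5$ in $\mathsf{E}_8$.
\end{itemize}
In these cases $c_G(M) \ge 30$ by \eqref{eq:dim}, while $|\pi_0(M)|$ is at most the order of the Weyl group of $\mathsf{E}_8$, which is less than $6^{12}$. So (1) holds.

Otherwise $H$ is finite and Lie primitive, and we take $M = H$. By Borovik's theorem \cite{Borovik}, $H$ is almost simple or is contained in one of the groups
\[
  2^3.\SL_3(2), \;\; 3^3.\SL_3(3), \;\; 3^{3+3}.\SL_3(3), \;\; 5^3.\SL_3(5), \;\; 2^{5+10}.\SL_5(2), \;\; (\Alt_5 \times \Alt_6).2^2 \text{,}
\]
of which only the first occurs in $\mathsf{G}_2$. The finite simple subgroups of the exceptional groups are known (see \cite{GR}). Their automorphism groups have order at most $17!$, and at most $12096$ for $\mathsf{G}_2$ (see \cite{CW}). Hence $|H| \le 12096 < 6^6$ for $\mathsf{G}_2$, and $|H| \le 17! < 6^{19}$ for the other types. So (2) holds.

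\subsection{Classical Groups}

We may assume that $G$ is the image in $\PGL(V)$ of $\SL(V)$ with $n \ge 3$, of $\Sp(V)$ with $n \ge 6$, or of $\SO(V)$ with $n = 5$ or $n \ge 7$, where $n = \dim V$. Then $N$ equals $\binom{n}{2}$, $n^2/4$ or $\lfloor (n-1)^2/4 \rfloor$ respectively. In particular, $N \ge n(n-2)/4$. Let $\Ht$ be the preimage of $H$ in the respective linear group.

We follow the usual Clifford-theoretic reduction (cf.~\cite{LS:Classical}) and keep track of the number of components. For finite groups, we use the following result.

\begin{prop}[{\cite[Theorem A]{Collins:Primitive}}]
  \label{prop:collins}
  The image in $\PGL_d$ of a finite primitive subgroup of $\GL_d$ has order at most $p(d)$, where $p(d) = (d+1)!$ except for
  \begin{gather*}
    p(1) = 1, \quad p(2) = 60, \quad p(3) = 360, \quad p(4) = p(5) = 25920, \quad p(6) = 6531840, \\
    p(7) = 1451520, \quad p(8) = 348364800, \quad p(9) = 4199040, \quad p(12) = 448345497600 \text{.}
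  \end{gather*}
\end{prop}

\emph{Case A: $V$ is reducible.} As $H$ lies in no proper parabolic subgroup, $V$ carries a form and a simple submodule is nondegenerate. Its stabilizer $M$ has at most two components, so (1) holds.

\smallskip
\emph{Case B: $V$ is irreducible, but not isotypic under some closed normal subgroup of $\Ht$.} The isotypic components are permuted transitively. If $V$ carries a form, they are either nondegenerate and mutually orthogonal, or totally isotropic and grouped in dual pairs. If there is just one such pair, its stabilizer $M$ has at most two components.

In all other cases, $H$ preserves a decomposition of $V$ into $t \ge 2$ subspaces of the same dimension $d$, which is orthogonal if there is a form. Let $M$ be its stabilizer. For $\SL(V)$ and $\Sp(V)$, we have $|\pi_0(M)| \le t!$, and for $t \ge 3$ the inequality \eqref{eq:dim} gives
\[
  c_G(M) \ge \frac{n(n-2d-1)}{2} \quad \text{resp.} \quad c_G(M) \ge \frac{n(n-2d-2)}{4} \text{.}
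\]
Both numbers are at least $t(t-3)/2$, as $d \ge 2$ in the symplectic case. Since $t! \le 6^{\max\{1,\, t(t-3)/2\}}$, we obtain (1).

For $\SO(V)$, we have $|\pi_0(M)| \le 2^{t-1}t!$. If $d \ge 2$, then $c_G(M) \ge n(n-2d)/4 \ge t(t-2)$, and (1) follows from $2^{t-1}t! \le 6^{\max\{1,\, t(t-2)\}}$. If $d=1$, then $M$ is finite with
\begin{equation}
  \label{eq:monomial}
  |M| \le 2^{n-1} n! \text{,}
\end{equation}
and we verify (2) below.

\smallskip
In the remaining two cases, $V$ is irreducible and is isotypic under every closed normal subgroup of $\Ht$. In particular, closed normal abelian subgroups consist of scalars.

\smallskip
\emph{Case C: $H$ is infinite.} The center of $\Ht^\circ$ is scalar, so $\Ht^\circ$ is semisimple. If it is almost simple and irreducible on $V$, then, by Schur's lemma, $\pi_0(H)$ embeds into the automorphism group of a connected Dynkin diagram. Then $M = H$ satisfies (1).

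Otherwise, $V = V_1 \otimes \cdots \otimes V_s$ with $s \ge 2$ and $d_i \coloneqq \dim V_i \ge 2$. The factors are irreducible modules for the simple ideals of $\operatorname{Lie} H$, together with the multiplicity space if its dimension exceeds $1$. A form on $V$ is a tensor product of forms on the $V_i$. Let $M \supseteq H$ be the subgroup of $G$ which permutes the subalgebras $\End(V_i) \subseteq \End(V)$. The kernel of this permutation action has finite index in the product of the groups $\PGL(V_i)$, resp.~of the projective similitude groups of the $V_i$. These have positive dimension, and they are connected except for orthogonal groups, which have at most two components. Hence $M$ is reductive, $M \ne G$, and $|\pi_0(M)| \le 2^s s!$.

Let $s=2$. Then $|\pi_0(M)| \le 4$ unless both factors are orthogonal and $d_1 = d_2$. In that case $n \ge 9$ and $\dim M \le n$, so $c_G(M) \ge 2$, while $|\pi_0(M)| \le 8$.

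Let $s \ge 3$, so that $n \ge 2^s \ge 8$. For $a,b \ge 2$, we have $a^2+b^2 \le 4 + (ab/2)^2 \le (ab)^2$. It follows that $\sum d_i^2 \le n^2/16 + 8$, hence $\dim M \le n^2/16+5$, and
\[
  c_G(M) \ge \frac{3n^2}{16} - \frac{n}{2} - 5 \ge \frac{3n}{8} \ge 3 \cdot 2^{s-3} \text{.}
\]
As $2^s s! \le 6^{3 \cdot 2^{s-3}}$, we obtain (1).

\smallskip
\emph{Case D: $H$ is finite.} We take $M=H$. Choose a decomposition of $V$ into $t \ge 1$ subspaces permuted by $\Ht$ whose common dimension $d$ is minimal. The stabilizer of each subspace acts primitively on it. The elements which act by a scalar on each subspace form a normal abelian subgroup, so they are scalars. By Proposition \ref{prop:collins},
\begin{equation}
  \label{eq:finite}
  |M| \le t!\, p(d)^t \quad \text{with} \quad n = dt \text{.}
\end{equation}

For $\SO_5$, we need a better bound. Here $\Ht = H$ has no nontrivial normal abelian subgroup. If $d=1$, then $|H| \le 120$. If $d=5$, then, by Brauer's classification of the primitive groups of degree $5$ (see \cite{Brauer}), $H$ is one of $\Alt_5$, $\Sym_5$, $\Alt_6$, $\Sym_6$, $\mathrm{PSL}_2(11)$ and $\mathrm{PSp}_4(3)$. The last group has a nonabelian Sylow $3$-subgroup. A faithful orthogonal representation of a nonabelian $3$-group has dimension at least $6$, as its nonlinear irreducible representations are not self-dual. Hence $|H| \le 720$.

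\smallskip
It remains to deduce (2) from \eqref{eq:monomial} and \eqref{eq:finite}. For $n \le 8$, this is done in Table \ref{tab:small}. Let $n \ge 9$. As $p(d) \le 6^d d!$ and $t!\,(d!)^t \le n!$, both bounds are at most $6^n n!$. The inequality $6^n n! \le 2 \cdot 6^{\lfloor (n-1)^2/4 \rfloor}$ holds for $n=9$, since $9! \le 2 \cdot 6^7$. It follows for larger $n$ from $6(n+1) \le 6^{\lfloor n/2 \rfloor}$. This completes the proof of Proposition \ref{prop:few}. \qed

\begin{table}[!ht]
  \centering
  \begin{tabular}{@{}lrrr@{}}
    \toprule
    $n$ & bound for $|M|$ & least $N$ & $2 \cdot 6^N$ \\
    \midrule
    $3$ & $360$ & $3$ & $432$ \\
    $4$ & $25920$ & $6$ & $93312$ \\
    $5$ (linear) & $25920$ & $10$ & $120932352$ \\
    $5$ (orthogonal) & $1920$ & $4$ & $2592$ \\
    $6$ & $6531840$ & $9$ & $20155392$ \\
    $7$ & $1451520$ & $9$ & $20155392$ \\
    $8$ & $1343692800$ & $12$ & $4353564672$ \\
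    \bottomrule
  \end{tabular}
  \medskip
  \caption{Finite overgroups in small dimension.}
  \label{tab:small}
\end{table}

\section{Existence of Good Icosahedral Pairs}
\label{sec:induction}

\subsection{Proof of Theorem \ref{thm:pairs}}

We argue by induction on $\dim G$ and write $c = c_G(H)$. The group $G$ acts on $\Bm_G$ through its adjoint semisimple quotient. If $(F,\overline{S})$ is a good pair for the image of $H$ in this quotient, then $F$ and the preimage of $\overline{S}$ form a good pair for $H$. So we may assume that $G$ is adjoint semisimple and $H \subseteq G$. If $G$ is trivial, there is nothing to show.

We will repeatedly use the following observation. Let $K \subseteq G$ be closed and connected. An icosahedral pair $(F,S)$ for $H \cap K$ in $\Bm_K \subseteq \Bm_G$ satisfies conditions (1) and (2) of Definition \ref{def:pair} for $H$. It also satisfies (3), provided that $H_x^\circ \subseteq K$ for all $x \in \Bm_K$. This is the case if $H^\circ \subseteq K$, and also if $K$ is parabolic.

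\smallskip
\emph{Step 1: products.} Let $G = G_1 \times G_2$ with nontrivial factors. By induction, there are a good pair $(F_1,S_1)$ of size $k_1$ for $H \to G_1$ and a good pair $(F_2,S_2)$ of size $k_2$ for $S_1 \to G_2$. If $H_{x_1}^\circ \subseteq S_1$ and $(S_1)_{x_2}^\circ \subseteq S_2$, then $H_{(x_1,x_2)}^\circ \subseteq S_2$. Hence $(F_1 \times F_2, S_2)$ is an icosahedral pair of size $k = k_1+k_2$ for $H$. By Corollary \ref{cor:product} and \eqref{eq:index}, we have $k \le c$ and
\[
  i(H,S_2) \le 6^{c_{G_1}(H)-k_1}\, 6^{c_{G_2}(S_1)-k_2} \le 6^{c-k} \text{.}
\]
From now on, $G$ is simple.

\smallskip
\emph{Step 2: parabolic subgroups.} If $H$ lies in a proper parabolic subgroup $P$, then $c_P(H) \le c$ by Lemma \ref{lem:overgroup}. So a good pair for $H \subseteq P$ is good for $H \subseteq G$.

Next, suppose that $H$ has a dense orbit in $G/P$ for a proper parabolic subgroup $P$. After conjugating $P$, this is the orbit of the base point. It is irreducible, so $i(H, H \cap P) = 1$. Its preimage in $\Bm_G$ is the open subset $H \times^{H \cap P} \Bm_P$, so $c_P(H \cap P) = c$. By \eqref{eq:index}, a good pair for $H \cap P \subseteq P$ is good for $H \subseteq G$.

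From now on, $H$ has neither a fixed point nor a dense orbit in $G/P$ for any proper parabolic subgroup $P$. In particular, $c \ge 1$ and $H \ne G$.

\smallskip
\emph{Step 3: rank one.} If $G = \PGL_2$, then $c=1$ and $H$ is finite. If $H \cong \Alt_5$, then $(\Pd^1,H)$ is a good pair of size $1$. Otherwise, some $x \in \Pd^1$ has an orbit with at most $6$ points, and $(\{x\},H_x)$ is good.

\smallskip
\emph{Step 4: higher rank.} Let $M$ be given by Proposition \ref{prop:few}. In case (2), the group $H$ is finite and $c = N$. It is nontrivial by Step 2, and every element of $G$ has a fixed point in $\Bm_G$. So some $x \in \Bm_G$ satisfies $[H:H_x] \le |H|/2 \le 6^c$, and $(\{x\},H_x)$ is good.

In case (1), set $c' \coloneqq c_{M^\circ}(H^\circ)$. We claim that
\[
  |\pi_0(M)| \le 6^{c-c'} \text{.}
\]
By Lemma \ref{lem:overgroup}, $c - c' \ge c_G(M)$. This proves the claim if $M$ is connected or if $c_G(M) \ge 1$. In the remaining case, $|\pi_0(M)| \le 6$, and $c-c' \ge 1$ by Proposition \ref{prop:strict}.

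By induction, there is a good pair $(F,S)$ for $H \cap M^\circ \subseteq M^\circ$, of size $k \le c'$. It is an icosahedral pair for $H$, and by \eqref{eq:index},
\[
  i(H,S) \le |\pi_0(M)| \cdot 6^{c'-k} \le 6^{c-k} \text{.}
\]
This completes the induction. \qed

\subsection{Examples}
\label{sec:examples}

Example \ref{ex:sharp} shows that our constants are optimal. Example \ref{ex:symplectic} exhibits extremal subgroups in simple groups of arbitrarily large rank. Example \ref{ex:limits} rules out two possible strengthenings. We write $I$ and $O$ for the binary icosahedral and the binary octahedral subgroup of $\SL_2$.

\begin{example}
  \label{ex:sharp}
  Every finite subgroup of $G = \SL_2^c$ has complexity $c$. For $H = I^c$, we have $H/Z(H) \cong \Alt_5^{\,c}$, so the bounds $12^c$ and $60^c$ of Theorem \ref{thm:jordan} are attained. Every $H$-orbit in $(\Pd^1)^c$ has at least $12^c$ points, so Theorem \ref{thm:orbit} is sharp as well.

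  The group $O$ is solvable of order $48$, and its abelian subgroups have order at most $8$. Hence every abelian subgroup of $H = O^c$ has index at least $6^c$. Thus the constant $6$ cannot be lowered in Theorem \ref{thm:structure} or in Theorem \ref{thm:jordan} (3).
\end{example}

\begin{example}
  \label{ex:symplectic}
  Let $G = \Sp_{2n}$ with $n \ge 2$, let $M = \SL_2 \times \Sp_{2n-2}$, and let $H = I \times \Sp_{2n-2}$. The space $G/H$ has complexity $1$ (see \cite{Panyushev}) and $\pi_0(H) = I$, so the bounds $12$ and $60$ are attained for every $n$. The overgroup $M$ is spherical and $c_M(H) = 1 = c_G(H)$, so the complexity does not drop when we pass from $G$ to $M$.
\end{example}

\begin{example}
  \label{ex:limits}
  The binary dihedral subgroups of $\SL_2$ have complexity $1$, and their centers have arbitrarily large index. So the abelian subgroup in Theorem \ref{thm:jordan} cannot be chosen central. The normalizer of a maximal torus in $\SL_2^n$ is spherical, and its only closed orbit in $(\Pd^1)^n$ consists of $2^n$ points. So the orbit in Theorem \ref{thm:orbit} cannot be chosen closed.
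\end{example}

\end{document}
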